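\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eqdist}{\stackrel{(d)}{=}}
\newcommand{\gibbs}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{On a Girsanov formula for spin distributions of generic $p$-spin models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Auffinger and Jagannath showed that the spins of a generic $p$-spin model can be represented by branching diffusions. We give a short proof of their theorem. It rests on a Girsanov formula for random measures satisfying the Ghirlanda--Guerra identities, which we deduce from these identities, It\^o's formula and the Weierstrass approximation theorem. All overlap distributions are treated at once, and Ruelle cascades are not used.
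\end{abstract}

\maketitle

\section{Introduction}

Consider the mixed $p$-spin Hamiltonian, that is, the centered Gaussian process $H_N$ on $\{-1,1\}^N$ with
\[
\E H_N(\sigma^1)H_N(\sigma^2)=N\xi\Big(\frac1N\sum_{i\le N}\sigma^1_i\sigma^2_i\Big),
\qquad \xi(x)=\sum_{p\ge2}\beta_p^2x^p,
\]
where $\xi(1+\epsilon)<\infty$ for some $\epsilon>0$. Given an external field $h\in\R$, possibly zero, the Gibbs measure has weights proportional to $\exp(H_N(\sigma)+h\sum_i\sigma_i)$. The model is called generic if the constants and the monomials $x^p$ with $\beta_p\neq0$ span a dense subspace of $C([-1,1])$.

A spin distribution is a limiting law of the array of all spins of independent samples from the Gibbs measure. Panchenko \cite{PanSpin} introduced the cavity equations, which express such a law through Gaussian fields observed under a reweighted Gibbs measure. Auffinger and Jagannath \cite{AJ} proved that the reweighting can be dropped if the Gaussian fields are replaced by branching diffusions whose drift comes from the Parisi PDE. This agrees with the picture of M\'ezard and Virasoro \cite{MV}.

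The proof in \cite{AJ} treats finitely many levels of replica symmetry breaking by the theory of Ruelle probability cascades, and then passes to a limit. The purpose of this note is to replace both steps by one direct computation. We differentiate in time a product of weights over $k$ replicas. By the Ghirlanda--Guerra identities, the derivative carries the factor $k$. A normalized average corresponds formally to $k=0$, and polynomial approximation turns this observation into a proof.

\subsection{Main results}

Let $\mu$ be a random probability measure on the unit ball of $L^2([0,1])$. We write $(\sigma^\ell)_{\ell\ge1}$ for i.i.d.\ samples from $\mu$, called replicas, and $\gibbs{\cdot}$ for the average over them. Put $R_{\ell j}=(\sigma^\ell,\sigma^j)$ and $R^n=(R_{\ell j})_{\ell,j\le n}$. Let $\zeta$ be the law of $R_{12}$ under $\E\gibbs{\cdot}$, and set
\[
m(t)=\zeta([0,t]),\qquad q_*=\max\supp\zeta,\qquad \Delta=\xi'(1)-\xi'(q_*).
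\]
We assume throughout that $\mu$ satisfies the Ghirlanda--Guerra identities \eqref{eq:GG}. As in \cite{AJ}, two standard facts are needed to formulate the theorem.
\begin{itemize}
\item Under \eqref{eq:GG}, almost surely all $\sigma,\sigma',\sigma''\in\supp\mu$ satisfy $\|\sigma\|^2=q_*$, $(\sigma,\sigma')\ge0$ and $(\sigma,\sigma'')\ge(\sigma,\sigma')\wedge(\sigma',\sigma'')$. See \cite{PanUlt} and \cite[Theorems 2.14--2.16]{PanBook}.
\item Every asymptotic Gibbs measure of a generic model satisfies \eqref{eq:GG}, and its overlap law $\zeta$ is the Parisi measure. See \cite{PanGG} and \cite[Chapter 3]{PanBook}.
\end{itemize}

Conditionally on $\mu$, the \emph{cavity field processes} $Y_i=(Y_{i,t}(\sigma))$, one for each site $i\ge1$, are independent Gaussian processes on $[0,q_*]\times\supp\mu$ with mean $h$ and
\begin{equation}\label{eq:cov}
\operatorname{Cov}\big(Y_{i,s}(\sigma),Y_{i,t}(\sigma')\big)=\xi'\big(s\wedge t\wedge(\sigma,\sigma')\big).
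\end{equation}
They are jointly measurable and continuous in time (see Appendix \ref{app:field}), and are independent of the replicas given $\mu$. In the notation of \cite{AJ}, each is a copy of $h+\int_0^t\sqrt{\xi''(s)}\,dB_s(\sigma)$, with $B$ the driving process. Let $u$ be the weak solution of the Parisi PDE
\begin{equation}\label{eq:PDE}
u_t+\frac{\xi''(t)}2\big(u_{xx}+m(t)u_x^2\big)=0\quad\text{on }(0,1)\times\R,\qquad u(1,x)=\log\cosh x.
\end{equation}
The \emph{local field processes} $X_i$ are defined by
\begin{equation}\label{eq:X}
X_{i,t}(\sigma)=Y_{i,t}(\sigma)+\int_0^t m(s)\,u_x\big(s,X_{i,s}(\sigma)\big)\,\xi''(s)\,ds.
\end{equation}

For $x\in\R$, let $\kappa_x$ be the probability measure on $\{-1,1\}\times\R$ with density proportional to
\[
\exp\Big(sy-\frac{(y-x)^2}{2\Delta}\Big).
\]
Completing the square shows that $s$ has mean $\tanh x$ and that, given $s$, the variable $y$ is Gaussian with mean $x+s\Delta$ and variance $\Delta$. This description also defines $\kappa_x$ when $\Delta=0$.

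We form two arrays of spins and fields. For the first, sample $(\sigma^\ell)$ from $\mu$, and then draw the pairs $(S_i^\ell,y_i^\ell)$ independently from $\kappa_x$ with $x=X_{i,q_*}(\sigma^\ell)$. For the second, fix a number of sites $d$ and sample $(\sigma^\ell)$ from
\begin{equation}\label{eq:tilt}
\mu'(d\sigma)=\frac{\prod_{i\le d}\cosh Y_{i,q_*}(\sigma)}{\int\prod_{i\le d}\cosh Y_{i,q_*}\,d\mu}\,\mu(d\sigma).
\end{equation}
Then draw the pairs $(S_i^{\prime\ell},y_i^{\prime\ell})$, $i\le d$, independently from $\kappa_x$ with $x=Y_{i,q_*}(\sigma^\ell)$. Averages over samples from $\mu'$ are denoted by $\gibbs{\cdot}'$.

Let $\cM^\xi_{inv}$ be the set of laws of exchangeable $\pm1$ arrays for which both the cavity equations and the Ghirlanda--Guerra identities hold (see Appendix \ref{app:cavity}). The following is the main theorem of \cite{AJ}.

\begin{thm}[{\cite[Theorem 1.2]{AJ}}]\label{thm:main}
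\leavevmode
\begin{enumerate}
\item Let $\mu$ be an asymptotic Gibbs measure of a generic model or, more generally, any random measure satisfying \eqref{eq:GG}. Then for every $d\ge1$,
\[
(S_i^\ell,y_i^\ell)_{i\le d,\,\ell\ge1}\eqdist(S_i^{\prime\ell},y_i^{\prime\ell})_{i\le d,\,\ell\ge1}.
\]
\item Let $(s_i^\ell)$ have law $\nu\in\cM^\xi_{inv}$, and construct $(S_i^\ell)$ from the asymptotic Gibbs measure $\mu$ of $\nu$. Then
\[
(s_i^\ell)_{i,\ell\ge1}\eqdist(S_i^\ell)_{i,\ell\ge1}.
\]
\end{enumerate}
\end{thm}

We deduce this from a change of measure formula in which the Parisi PDE plays no part. Fix $d$ and write $Y=(Y_1,\dots,Y_d)$. The path $Y(\sigma)$ has the same law on $C([0,q_*];\R^d)$ for every $\sigma$. On this path space, let $a$ be a bounded Borel $\R^d$-valued process, progressively measurable for the completed natural filtration, and define
\begin{equation}\label{eq:w}
w_t=\exp\Big(\int_0^ta_s\cdot dY_s-\frac12\int_0^tm(s)|a_s|^2\xi''(s)\,ds\Big),
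\qquad
\hat Y_t=Y_t-\int_0^tm(s)\,a_s\,\xi''(s)\,ds.
\end{equation}
We fix a Borel version of $w$ with continuous paths. We write $Y^\ell=Y(\sigma^\ell)$, and $a^\ell,w^\ell,\hat Y^\ell$ for the values of $a,w,\hat Y$ at the path $Y^\ell$. Finally, let $Z_t=\gibbs{w^1_t}$.

\begin{thm}[Girsanov formula]\label{thm:girsanov}
For every $n\ge1$ and every bounded measurable $F$,
\begin{equation}\label{eq:girsanov}
\E\,\frac{\big\langle F(R^n,\hat Y^1,\dots,\hat Y^n)\,w^1_{q_*}\cdots w^n_{q_*}\big\rangle}{Z_{q_*}^n}
=\E\gibbs{F(R^n,Y^1,\dots,Y^n)}.
\end{equation}
\end{thm}

Theorem \ref{thm:main} will follow from the choice $a_{i,t}=u_x(t,Y_{i,t})$.

\begin{rem}
For finitely supported $\zeta$, the effect of the reweighting \eqref{eq:tilt} is described by the invariance property of Bolthausen and Sznitman \cite{BS}, extended in \cite{PanSpin} and \cite[Chapter 4]{PanBook}. In that setting, Arguin \cite{Arg} computed the joint density of the reweighted paths of several states, and related the invariance to \eqref{eq:PDE}. The proof in \cite{AJ} starts from Panchenko's form of the invariance and identifies the reweighted increments with those of $X$, using the Cole--Hopf transformation and the classical Girsanov theorem. It reaches general $\zeta$ through the continuity in $\zeta$ of the law of the overlap array and of $u_x$, together with the Stroock--Varadhan convergence theorem. Recent treatments of reweighting, such as \cite[Appendix A]{CM}, also work with discrete cascades, and we know of no earlier proof of Theorem \ref{thm:main} that avoids them. None of these tools is used below. Ultrametricity serves only to guarantee that the processes in the statement exist.
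\end{rem}

\begin{rem}
The idea of deriving invariance under a change of density directly from \eqref{eq:GG}, by adding replicas, is due to Panchenko \cite{PanRep,PanUlt}. The densities there are functions of overlaps. For constant $a$, formula \eqref{eq:girsanov} is close to the stability property in \cite{PanStab}. Reading $Z^{-n}$ as $Z^{k-n}$ at $k=0$ is the replica trick \cite{MPV}, and Lemma \ref{lem:GG} plays the role that replica equivalence has in \cite{AC,Par}. The exponential test functions come from the usual proof of L\'evy's characterization of Brownian motion. For the use of It\^o's formula with \eqref{eq:PDE}, see \cite{AuCh,JT}.
\end{rem}

\section{A Girsanov formula under the Ghirlanda--Guerra identities}

\subsection{Identities for finitely many replicas}

For $0\le t<q_*$, put
\[
\chi_t^{\ell j}=\mathbf 1\{R_{\ell j}>t\},\qquad v_t^\ell=\mu\{\sigma:(\sigma,\sigma^\ell)>t\}.
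\]
Note that $\chi^{\ell\ell}_t=1$. Condition on $\mu$ and on all the replicas. By \eqref{eq:cov}, the process $(Y^1,\dots,Y^k)$ is then Gaussian with independent increments, and its law depends only on $R^k$. It is a continuous martingale with brackets
\begin{equation}\label{eq:bracket}
d[Y_i^\ell,Y_{i'}^j]_t=\delta_{ii'}\,\chi_t^{\ell j}\,\xi''(t)\,dt.
\end{equation}
The paths $Y^\ell$ and $Y^j$ agree up to time $R_{\ell j}$, because their difference has variance zero there. Since $a$ is adapted, for each $t$ we have almost surely
\begin{equation}\label{eq:agree}
\chi_t^{\ell j}a_t^j=\chi_t^{\ell j}a_t^\ell.
\end{equation}

The Ghirlanda--Guerra identities will be used in the following form.

\begin{lem}\label{lem:GG}
Let $1\le \ell\le k$ and $0\le t<q_*$. For every bounded measurable function $G$ of $(R^k,Y^1,\dots,Y^k)$,
\[
\E\Big\langle G\,\Big(\sum_{j\le k}\chi_t^{\ell j}-m(t)\Big)\Big\rangle=k\,\E\big\langle G\,v_t^\ell\big\rangle.
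\]
\end{lem}

\begin{proof}
The right side equals $k\,\E\langle G\chi_t^{\ell,k+1}\rangle$. On both sides we may replace $G$ by its conditional expectation given $\mu$ and the replicas, which is a function of $R^k$. By symmetry we may take $\ell=1$. The claim is then \eqref{eq:GG} with $g=\mathbf 1_{(t,1]}$, since $\int g\,d\zeta=1-m(t)=\chi^{11}_t-m(t)$.
\end{proof}

Fix $n\ge1$, a bounded measurable function $f$ of $R^n$, and deterministic step functions $\lambda^1,\dots,\lambda^n\colon[0,q_*]\to\R^d$. Set $\lambda^\ell=0$ for $\ell>n$. With $\ii=\sqrt{-1}$, define for $k\ge n$
\[
\Pi_t^k=f(R^n)\exp\Big(\ii\sum_{\ell\le n}\int_0^t\lambda_s^\ell\cdot d\hat Y_s^\ell
-\frac12\sum_{\ell,j\le n}\int_t^{q_*}\chi_s^{\ell j}\,\lambda_s^\ell\cdot\lambda_s^j\,\xi''(s)\,ds\Big)\prod_{\ell\le k}w_t^\ell,
\]
and let
\[
c_t^\ell=\tfrac12|a_t^\ell|^2+\ii\,\lambda_t^\ell\cdot a_t^\ell.
\]

\begin{lem}\label{lem:ito}
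Suppose that $w$ is bounded. Then for every $k\ge n$,
\begin{equation}\label{eq:k}
\E\big\langle\Pi^k_{q_*}\big\rangle-\E\big\langle\Pi^k_0\big\rangle
=k\int_0^{q_*}\sum_{\ell\le k}\E\big\langle\Pi_t^k\,c_t^\ell\,v_t^\ell\big\rangle\,\xi''(t)\,dt.
\end{equation}
\end{lem}

\begin{proof}
Condition on $\mu$ and the replicas. We omit the time variable, let all sums run up to $k$, and extend the dot product bilinearly to $\mathbb C^d$. By \eqref{eq:w}, we have $\Pi^k=f(R^n)e^L$ with
\[
dL=\sum_\ell(a^\ell+\ii\lambda^\ell)\cdot dY^\ell
+\Big(\frac12\sum_{\ell,j}\chi^{\ell j}\lambda^\ell\cdot\lambda^j-m\sum_\ell c^\ell\Big)\xi''\,dt.
\]
By \eqref{eq:bracket}, \eqref{eq:agree} and the symmetry of $\chi$,
\[
\frac12\,d[L,L]=\frac12\sum_{\ell,j}\chi^{\ell j}(a^\ell+\ii\lambda^\ell)\cdot(a^j+\ii\lambda^j)\,\xi''\,dt
=\sum_{\ell,j}\chi^{\ell j}\Big(c^\ell-\frac12\lambda^\ell\cdot\lambda^j\Big)\xi''\,dt.
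\]
It\^o's formula therefore gives
\[
d\Pi^k=\Pi^k\sum_\ell(a^\ell+\ii\lambda^\ell)\cdot dY^\ell
+\sum_\ell\Pi^kc^\ell\Big(\sum_j\chi^{\ell j}-m\Big)\xi''\,dt.
\]
All integrands are bounded, so the stochastic integral has mean zero. Integrate in time, take $\E\gibbs{\cdot}$, and apply Lemma \ref{lem:GG} with $G=\Pi^k_tc^\ell_t$.
\end{proof}

\subsection{Passage to zero replicas}

\begin{proof}[\textbf{\emph{Proof of Theorem \ref{thm:girsanov}}}]
Suppose first that $|\log w_t|\le K$ for all $t$ and some constant $K$. Then $Z_t$ takes values in $J=[e^{-K},e^K]$.

Each side of \eqref{eq:girsanov} integrates $F$ against a probability measure under which all paths start at $(h,\dots,h)$. By uniqueness of characteristic functions, it suffices to treat
\[
F(R^n,Y^1,\dots,Y^n)=f(R^n)\exp\Big(\ii\sum_{\ell\le n}\int_0^{q_*}\lambda^\ell_s\cdot dY^\ell_s\Big),
\]
with $f$ and $\lambda^\ell$ as above. For this $F$, the numerator on the left of \eqref{eq:girsanov} is $\langle\Pi^n_{q_*}\rangle$. The right side is $\E\langle\Pi^n_0\rangle$, by \eqref{eq:bracket} and the formula for a Gaussian characteristic function. Thus we must show that
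\begin{equation}\label{eq:goal}
\E\big[\langle\Pi^n_{q_*}\rangle\,Z_{q_*}^{-n}\big]=\E\langle\Pi^n_0\rangle.
\end{equation}

Let $k\ge n$. Integrating out the replicas $\sigma^{n+1},\dots,\sigma^k$ gives
\[
\langle\Pi^k_t\rangle=\langle\Pi^n_t\rangle\,Z_t^{k-n},\qquad
\sum_{\ell\le k}\big\langle\Pi^k_tc^\ell_tv^\ell_t\big\rangle=A_t\,Z_t^{k-n}+D_t\,(k-n)Z_t^{k-n-1},
\]
where
\[
A_t=\sum_{\ell\le n}\big\langle\Pi^n_tc^\ell_tv^\ell_t\big\rangle
\qquad\text{and}\qquad
D_t=\big\langle\Pi^{n+1}_tc^{n+1}_tv^{n+1}_t\big\rangle
\]
are uniformly bounded and do not depend on $k$. For $\phi\in C^2(J)$, set
\[
T\phi(z)=n\phi(z)+z\phi'(z).
\]
If $\phi(z)=z^{k-n}$, then $T\phi=k\phi$. Since $Z_0=1$, equation \eqref{eq:k} says precisely that
\begin{equation}\label{eq:phi}
\E\big[\langle\Pi^n_{q_*}\rangle\,\phi(Z_{q_*})\big]-\phi(1)\,\E\langle\Pi^n_0\rangle
=\int_0^{q_*}\E\big[A_t\,(T\phi)(Z_t)+D_t\,(T\phi)'(Z_t)\big]\,\xi''(t)\,dt
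\end{equation}
for every monomial $\phi$. Both sides of \eqref{eq:phi} are bounded linear functionals on $C^2(J)$. Polynomials are dense in this space: approximate $\phi''$ uniformly and integrate twice. Hence \eqref{eq:phi} holds for all $\phi\in C^2(J)$. Taking $\phi(z)=z^{-n}$, for which $T\phi=0$, gives \eqref{eq:goal}.

It remains to remove the bound on $\log w$. On path space, let $\tau_K=\inf\{t:|\log w_t|\ge K\}$, with $\inf\emptyset=\infty$. The case just proved applies to the process $a_t\mathbf 1\{t<\tau_K\}$, whose weight is $w_{t\wedge\tau_K}$. Along almost every path, the two processes in \eqref{eq:w} are unchanged by this truncation once $K$ is large. The truncated weights are at most $w^*=\max_tw_t$. Since $a$ is bounded, $w$ is at most a constant times a square integrable exponential martingale, so $\E\gibbs{w^*}<\infty$ by Doob's inequality. By dominated convergence, the numerator and the denominator in \eqref{eq:girsanov} converge almost surely to their untruncated values as $K\to\infty$. The ratios are bounded by $\|F\|_\infty$, so their expectations converge as well.
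\end{proof}

\section{Proofs of the spin representations}

\subsection{Preliminaries}

We need only the basic regularity of $u$. By \cite[Theorem 4]{JT}, the weak solution of \eqref{eq:PDE} is unique and continuous, its derivatives $u_x$ and $u_{xx}$ are bounded and continuous, and its weak time derivative is bounded. We record three consequences.

First, $m=1$ on $[q_*,1]$, and there the solution is $\log\cosh x+\frac12(\xi'(1)-\xi'(t))$, as one checks by substitution. Thus
\begin{equation}\label{eq:terminal}
u(q_*,x)=\log\cosh x+\Delta/2.
\end{equation}

Second, It\^o's formula and \eqref{eq:PDE} give
\begin{equation}\label{eq:ito-u}
u(q_*,Y_{i,q_*})-u(0,h)=\int_0^{q_*}u_x(t,Y_{i,t})\,dY_{i,t}-\frac12\int_0^{q_*}m(t)\,u_x(t,Y_{i,t})^2\,\xi''(t)\,dt.
\end{equation}
To justify this when $m$ has jumps, mollify $u$ in time. The mollified $u_t$, $u_x$ and $u_{xx}$ converge boundedly, for every $x$ and every $t\in(0,1)$ at which $m$ is continuous, so the formula passes to the limit.

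Third, $u_x$ is bounded and uniformly Lipschitz in $x$. By Picard iteration and Gronwall's inequality, for each $\gamma\in C([0,q_*];\R^d)$ the system
\[
x_{i,t}=\gamma_{i,t}+\int_0^tm(s)\,u_x(s,x_{i,s})\,\xi''(s)\,ds,\qquad i\le d,
\]
has a unique solution $x=\Gamma(\gamma)$, and the map $\Gamma$ is continuous. With $X=(X_1,\dots,X_d)$, definition \eqref{eq:X} reads $X(\sigma)=\Gamma(Y(\sigma))$.

\subsection{Proof of Theorem \ref{thm:main}}

Both parts follow from an identity for whole paths.

\begin{prop}\label{prop:paths}
For all $d,n\ge1$ and every bounded measurable $F$,
\[
\E\gibbs{F\big(R^n,Y(\sigma^1),\dots,Y(\sigma^n)\big)}'=\E\gibbs{F\big(R^n,X(\sigma^1),\dots,X(\sigma^n)\big)}.
\]
\end{prop}

\begin{proof}
Take $a_{i,t}=u_x(t,Y_{i,t})$ in \eqref{eq:w}. By \eqref{eq:ito-u} and \eqref{eq:terminal}, the weight $w_{q_*}$ is a deterministic multiple of $\prod_{i\le d}\cosh Y_{i,q_*}$. So the left side of \eqref{eq:girsanov} is an average under $\E\gibbs{\cdot}'$. The definition of $\hat Y$ says that $\Gamma(\hat Y)=Y$, while $\Gamma(Y)=X$. Now apply Theorem \ref{thm:girsanov} to the function $F(R^n,\Gamma(\cdot),\dots,\Gamma(\cdot))$.
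\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem \ref{thm:main}}}]
By Proposition \ref{prop:paths}, the array $(Y_{i,q_*}(\sigma^\ell))_{i\le d,\,\ell\ge1}$ under $\E\gibbs{\cdot}'$ has the same law as $(X_{i,q_*}(\sigma^\ell))_{i\le d,\,\ell\ge1}$ under $\E\gibbs{\cdot}$. The two arrays in part (1) are obtained from these by applying the kernel $\kappa$ independently to each entry. This proves part (1).

For part (2), let $C_1,\dots,C_n\subset\{1,\dots,d\}$ and consider the cavity equation \eqref{eq:cavity}. Since $\|\sigma\|^2=q_*$ on $\supp\mu$, by \eqref{eq:cov} we may take $G_i(\sigma)=Y_{i,q_*}(\sigma)+\sqrt\Delta\,z_i$ there. We have
\[
\E_z\cosh(x+\sqrt\Delta\,z_i)=e^{\Delta/2}\cosh x,\qquad
\E_z\sinh(x+\sqrt\Delta\,z_i)=e^{\Delta/2}\sinh x,
\]
and the factors $e^{\Delta/2}$ cancel in \eqref{eq:cavity}. This gives the first equality in
\[
\E\prod_{\ell\le n}\prod_{i\in C_\ell}s_i^\ell
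=\E\Big\langle\prod_{\ell\le n}\prod_{i\in C_\ell}\tanh Y_{i,q_*}(\sigma^\ell)\Big\rangle'
=\E\Big\langle\prod_{\ell\le n}\prod_{i\in C_\ell}\tanh X_{i,q_*}(\sigma^\ell)\Big\rangle
=\E\prod_{\ell\le n}\prod_{i\in C_\ell}S_i^\ell.
\]
The second is Proposition \ref{prop:paths}, and the third holds because the spin has mean $\tanh x$ under $\kappa_x$. These moments determine the law of a $\pm1$ array.
\end{proof}

\begin{rem}
We have used an independent field at each site, as in the proof in \cite[Section 3]{AJ}. One may also use a single field and draw an infinite i.i.d.\ sequence from $\kappa_x$ for each replica. Part (1) holds for these arrays too: take $d=1$ and replace $\kappa_x$ by $\kappa_x^{\otimes\infty}$ in the proof. In either case, Proposition \ref{prop:paths} shows that the equality in law holds jointly with the overlaps.
\end{rem}

\appendix
\section{Constructions and definitions}

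\subsection{On the cavity field process}\label{app:field}

The statement of Theorem \ref{thm:main} presupposes a measurable process with covariance \eqref{eq:cov}. For completeness we give an explicit one. Given $\mu$, take an auxiliary i.i.d.\ sample $(\rho^j)_{j\ge1}$ from $\mu$, which is almost surely dense in $\supp\mu$, and independent Brownian motions $(W^j)_{j\ge1}$. For $\sigma\in\supp\mu$, let $b_0=0$ and $b_j=\max_{j'\le j}(\sigma,\rho^{j'})$, so that $b_j\uparrow q_*$. Set
\[
Y_{1,t}(\sigma)=h+\sum_{j\ge1}\Big(W^j\big(\xi'(t\wedge b_j)\big)-W^j\big(\xi'(t\wedge b_{j-1})\big)\Big).
\]
The terms are jointly measurable and continuous in $t$. For fixed $\sigma$, Doob's inequality shows that the series converges uniformly in $t$ almost surely. Where it does not, set $Y_{1,\cdot}(\sigma)\equiv h$.

At a time $t<q_*$, the path at $\sigma$ follows $W^j$, where $j$ is the first index with $(\sigma,\rho^j)>t$. By ultrametricity, $\sigma$ and $\sigma'$ have the same index at time $t$ exactly when $(\sigma,\sigma')>t$. Since $\xi'(0)=0$, this gives \eqref{eq:cov}. The other $Y_i$ are conditionally independent copies.

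\subsection{The Ghirlanda--Guerra identities and the cavity equations}\label{app:cavity}

The measure $\mu$ satisfies the \emph{Ghirlanda--Guerra identities} if, for all $k\ge1$ and all bounded measurable $f$ and $g$,
\begin{equation}\label{eq:GG}
k\,\E\big\langle f(R^k)\,g(R_{1,k+1})\big\rangle
=\E\big\langle f(R^k)\big\rangle\int g\,d\zeta+\sum_{j=2}^k\E\big\langle f(R^k)\,g(R_{1j})\big\rangle.
\end{equation}
This is an equality of finite measures, so it is equivalent to require it only for continuous $f$ and $g$.

Let $\nu$ be the law of a $\pm1$ array $(s_i^\ell)$ that is invariant under permutations of each index. By the Aldous--Hoover theorem, the array can be generated from a measurable function $\bar\sigma\colon[0,1]^3\to[-1,1]$ and i.i.d.\ uniform variables $\omega,(\alpha_\ell),(\eta_i)$: given these variables, the spins are independent with means $\bar\sigma(\omega,\alpha_\ell,\eta_i)$. The \emph{asymptotic Gibbs measure} $\mu$ of $\nu$ is the conditional law of $\bar\sigma(\omega,\alpha_1,\cdot)\in L^2([0,1])$ given $\omega$. We say that $\nu$ satisfies \eqref{eq:GG} if $\mu$ does.

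Given $\mu$, let $g_i$ be independent, measurable, centered Gaussian processes on $\supp\mu$ with covariance $\xi'((\sigma,\sigma'))$. Let $z_i$ be independent standard Gaussian variables, with expectation $\E_z$, and put
\[
G_i(\sigma)=h+g_i(\sigma)+z_i\sqrt{\xi'(1)-\xi'(\|\sigma\|^2)},\qquad
\cE(\sigma)=\prod_{i\le d}\cosh G_i(\sigma).
\]
We use only those \emph{cavity equations} in which every site is a cavity site. They state that for all $d,n\ge1$ and $C_1,\dots,C_n\subset\{1,\dots,d\}$,
\begin{equation}\label{eq:cavity}
\E\prod_{\ell\le n}\prod_{i\in C_\ell}s_i^\ell
=\E\,\frac{\prod_{\ell\le n}\int\E_z\big[\cE(\sigma)\prod_{i\in C_\ell}\tanh G_i(\sigma)\big]\,\mu(d\sigma)}
{\big(\int\E_z\,\cE(\sigma)\,\mu(d\sigma)\big)^n}.
\end{equation}
This is \cite[(1.46)]{PanSpin}, written there for $h=0$, and it is the case used in \cite[Section 3.1]{AJ}. The right side does not depend on the measurable version of the $g_i$, since each integral is an almost sure limit of averages over replicas.

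\begin{rem}
The general cavity equations have a parameter $r$, and \eqref{eq:cavity} is the case $r=0$. For $r\ge1$, the weight $\cE$ is multiplied, up to a factor that cancels, by the exponentials of $r$ independent centered Gaussian processes with covariance $\theta((\sigma,\sigma'))$, where $\theta(t)=t\xi'(t)-\xi(t)$. Any one value of $r$ suffices for part (2) of Theorem \ref{thm:main}. Indeed, $\theta'(t)=t\xi''(t)$, so these processes can be realized as $\int_0^{q_*}\sqrt t\,dY_{i,t}(\sigma)$ for $d<i\le d+r$. It is then enough to append the coordinates $a_{i,t}=\sqrt t$ for these $i$ in the proof of Proposition \ref{prop:paths}.
\end{rem}

\end{document}
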